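\documentclass[10pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\sym}{\mathbin{\triangle}}

\title{A short proof of the Half Space Property in $\RCD(K,N)$ spaces}
\author{Claude}
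\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Cucinotta and Mondino: if $\X$ is a parabolic $\RCD(0,N)$ space, then a subset of $\X\times\R$ that lies in a half space and locally bounds perimeter minimizers consists of a locally finite family of horizontal slices.

The proof applies a Liouville theorem to the lower envelope of the set. The sign of the curvature bound plays no role, so the conclusion holds on every parabolic $\RCD(K,N)$ space. This settles the case $K<0$, which they left open.
\end{abstract}

\tableofcontents

\section{Introduction}

The Half Space Theorem of Hoffman and Meeks \cite{HM} says that planes are the only connected proper minimal surfaces in $\R^3$ lying on one side of a plane. Rosenberg, Schulze and Spruck \cite{RSS} recast this as a property of the base of a Riemannian product.

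\begin{definition*}
A Riemannian manifold $\M$ has the Half Space Property if the slices $\M\times\{c\}$ are the only connected proper minimal hypersurfaces of $\M\times\R$ contained in $\M\times(0,+\infty)$.
\end{definition*}

The three-dimensional catenoid shows that $\R^3$ does not have this property. Parabolic manifolds do. This was proved under bounded sectional curvature in \cite{RSS}, under a lower Ricci bound in \cite{CMMR}, and with no curvature assumption by Ding \cite{Ding}.

Cucinotta and Mondino \cite{CM} took the question to $\RCD(K,N)$ spaces, the metric measure spaces with Ricci curvature at least $K$ and dimension at most $N$ in the synthetic sense. There the role of minimal hypersurfaces is played by sets which, near each point, are the boundary of a perimeter minimizer. Their main result \cite[Theorem 1.1]{CM} is the case $K=0$ of the next theorem, and they state the case $K<0$ as an open problem.

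\begin{thm}\label{T1}
Fix $K,t_0\in\R$ and $N\in[1,+\infty)$. Let $(\X,\sd,\m)$ be a parabolic $\RCD(K,N)$ space. For a set $C\subset\X\times\R$, the two conditions below are equivalent.
\begin{enumerate}
\item $C\subset\X\times[t_0,+\infty)$, and $C$ is locally the boundary of a perimeter minimizing set.
\item $C=\X\times D$ for a set $D\subset[t_0,+\infty)$ with no accumulation point in $\R$.
\end{enumerate}
\end{thm}

The same proof gives their result for arbitrary $K$ \cite[Theorem 1.2]{CM}, with local minimality in place of global minimality.

\begin{thm}\label{T2}
Let $(\X,\sd,\m)$ be a parabolic $\RCD(K,N)$ space and let $E\subset\X\times[t_0,+\infty)$ be a Borel set. Then $E$ is locally perimeter minimizing with non-empty connected boundary if and only if $E=\X\times(a,+\infty)$ for some $a\geq t_0$, up to a null set.
\end{thm}

Let us describe the proof of $1\Rightarrow2$ in Theorem \ref{T1}. In \cite{CM} one starts from the Laplacian bound of Mondino and Semola \cite{MS} for the distance from $C$, which is where $K=0$ is needed. One then builds barriers from Green's functions in a reweighted product space, and detaches the lowest slice from the rest of $C$ by blow-up arguments and the Bernstein property. None of these steps appears below.

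We first note that $C$ bounds a single locally minimizing set $E$ contained in the half space, and we consider its \emph{lower envelope}
\[
u(x):=\inf\{t:(x,t)\in E\}.
\]
The region under the graph of $u$ is an intersection of vertical translates of the complement of $E$. One-sided minimality is preserved by intersections, so $u$ (truncated from above) is a supersolution of the minimal surface equation at small scales. The first variation is linear in the test function, so a partition of unity removes the restriction on the scale. One test function of small energy, provided by parabolicity, then shows that $u$ is constant. Thus $C$ has a lowest slice. This slice is removed by a cancellation lemma for minimizers, which is also what produces $E$ at the start, and the argument is repeated.

Besides first order calculus, we quote two general facts on sets of finite perimeter: the density estimate for minimizers and the Federer-type theorem on densities (Propositions \ref{Pdens} and \ref{Pfed}). The first is also used in \cite{CM}, as is the structure theory behind the second. No result of \cite{CM} is used.

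Several ingredients have precedents. Removing the slices one at a time is the scheme of \cite{CM}. Cutting competitors with a minimizer, and testing the first variation of the area against functions of small energy, are the tools of their proof for global minimizers \cite[Section 5]{CM}, which is related to \cite{Ding} and is the argument closest to ours. There the tools are applied to solutions of auxiliary obstacle problems on large balls, and comparing those with $E$ requires global minimality. Working with the envelope avoids both the auxiliary problems and the comparison. For smooth functions on manifolds, Liouville theorems like Theorem \ref{TL} are well known, see \cite{RS,Ding}, and Lemma \ref{Lout} is a classical fact about minimal hulls, see \cite{BT}. In $\R^3$, Colding and Minicozzi \cite{CoMi} have recently deduced the Half Space Theorem from a Liouville theorem for a different function on the plane, namely the square root of the distance from the surface.

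Section \ref{Sprel} lists the facts that we quote. The Liouville theorem is proved in Section \ref{SL}, and Theorems \ref{T1} and \ref{T2} in Section \ref{SP}.

\section{Preliminaries}\label{Sprel}

From now on $(\X,\sd,\m)$ is an $\RCD(K,N)$ space with $N<+\infty$ and $\supp\,\m=\X$. We give $\Y:=\X\times\R$ the product distance and the product measure $\m_\times$, and we write $H_a:=\X\times(a,+\infty)$. All sets are Borel. When we work in an open set $V$, sets are tacitly intersected with $V$.

\subsection{Calculus on $\RCD$ spaces}

The product $\Y$ is an $\RCD(\min\{K,0\},N+1)$ space. Both $\X$ and $\Y$ are proper, geodesic and locally doubling, and they support a local $(1,1)$-Poincar\'e inequality (see \cite{Stu,Raj,EKS}).

For a locally Lipschitz function $f$ we denote by $|\nabla f|$ its local Lipschitz constant, which agrees a.e.\ with its relaxed gradient \cite{Che}. It comes from a symmetric bilinear product $\nabla f\cdot\nabla g$, defined a.e., which is local and obeys the Cauchy--Schwarz inequality and the Leibniz and chain rules \cite{AGS,Gig}. The space $\Lip_c(\X)$ of compactly supported Lipschitz functions is dense in $\W^{1,2}(\X)$, and the form $\int\nabla f\cdot\nabla g\,d\m$ generates a heat flow with kernel $p_t(x,y)\geq0$. If $g$ is locally Lipschitz on an open subset of $\Y$, then by \cite{AGS,APS}
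\begin{equation}\label{Etens}
|\nabla g|^2(x,t)=|\nabla g(\cdot,t)|^2(x)+|\partial_tg|^2(x,t)\qquad\text{for $\m_\times$-a.e.\ }(x,t).
\end{equation}

\subsection{Sets of finite perimeter}

For a bounded Borel function $f$ on a bounded open subset $V$ of $\X$ or $\Y$, the total variation is
\[
|Df|(V):=\inf\Big\{\liminf_{n\to\infty}\int_V|\nabla f_n|\;:\;f_n\in\Lip_{loc}(V),\ f_n\to f\text{ in }\sL^1(V)\Big\},
\]
and $P(E,\cdot):=|D1_E|$. We write $f\in\BV_{loc}$ when $|Df|$ is locally finite. The following properties can be found in \cite{Mir}. The set function $|Df|$ extends to a Borel measure. On an open set $V$, it depends only on $f|_V$ and is lower semicontinuous under $\sL^1(V)$ convergence. If it vanishes on $V$, then $f$ is locally a.e.\ constant in $V$, by the Poincar\'e inequality. Perimeter is invariant under complements, and
\begin{gather}
P(E\cap F,\cdot)+P(E\cup F,\cdot)\leq P(E,\cdot)+P(F,\cdot),\label{Esub}\\
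|Df|(V)=\int_\R P(\{f\geq\tau\},V)\,d\tau.\label{Eco}
\end{gather}
Since $1_{E\sym F}=|1_E-1_F|$, the definition also gives
\begin{equation}\label{Esym}
P(E\sym F,\cdot)\leq P(E,\cdot)+P(F,\cdot).
\end{equation}
For $E\subset\Y$, we denote by $\partial E$ the closed set of points in all of whose neighbourhoods both $E$ and its complement have positive measure.

\begin{definition}[Minimizers and their boundaries]\label{Dmin}
A set $E$ is \emph{minimizing} in a bounded open set $V\subset\Y$ if $P(E,V)<+\infty$ and $P(E,V)\leq P(F,V)$ whenever $E\sym F\Subset V$. It is \emph{locally minimizing} in an open set (by default, in $\Y$) if it is minimizing in a neighbourhood of each point of that set. A set $C\subset\Y$ is \emph{locally the boundary of a perimeter minimizing set} if $\Y$ is covered by bounded open sets $V$, each carrying a set $E$ minimizing in $V$ with $\partial E\cap V=C\cap V$.
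\end{definition}

Minimality passes to complements and to smaller open sets. The \emph{density} of $E$ at $p$ is the limit, if it exists, of $\m_\times(E\cap B_r(p))/\m_\times(B_r(p))$ as $r\to0$. The next statement is a qualitative form of \cite[Theorem 4.2]{KKLS}. Being local, it only needs local doubling and a local Poincar\'e inequality.

\begin{proposition}\label{Pdens}
If $E$ is locally minimizing in $V$, then at no point of $\partial E\cap V$ does $E$ have density $0$ or $1$.
\end{proposition}

By the Lebesgue differentiation theorem, $\partial E\cap V$ is then a null set. So $E$ has an \emph{open representative}, made of the points near which $E$ has full measure. Its topological boundary in $V$ is $\partial E\cap V$, so our convention for $\partial E$ agrees with that of \cite{CM}.

Let $\mathcal H$ be the codimension one Hausdorff measure of $\Y$, built from the gauge $\m_\times(B_r(p))/r$. The following is \cite[Proposition 4.2]{BPS} together with \cite[Theorem 5.3]{Amb}. (To localize those statements, intersect $F$ with a small ball of finite perimeter.)

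\begin{proposition}\label{Pfed}
Let $F$ have locally finite perimeter in an open set $V\subset\Y$. Then $F$ has density $0$, $1/2$ or $1$ at $\mathcal H$-a.e.\ point of $V$. The measure $P(F,\cdot)$ vanishes on $\mathcal H$-null sets and on the set of points of density $0$ or $1$.
\end{proposition}

Finally, we record the usual calibration of half spaces.

\begin{lemma}\label{Lhalf}
Let $B\subset\X$ be a ball and let $I\ni a$ be a bounded open interval. Then $H_a$ is minimizing in $B\times I$, and $P(H_a,B\times I)=\m(B)$.
\end{lemma}
\begin{proof}
Approximating $1_{H_a}$ by monotone functions of $t$ gives $P(H_a,B\times I)\leq\m(B)$. Let $F\sym H_a\Subset B\times I$. Choose $\rho\in C^1_c(I)$ with values in $[0,1]$, equal to $1$ on an open interval containing $a$ and the heights of all points of $F\sym H_a$. For $g\in\Lip_{loc}(B\times I)$ we have $\int|\nabla g|\geq\int\rho\,\partial_tg=-\int\rho'g$. Letting $g\to1_F$, we get $P(F,B\times I)\geq-\int_F\rho'=-\int_{H_a}\rho'=\m(B)$.
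\end{proof}

\section{A Liouville theorem in parabolic metric measure spaces}\label{SL}

We use the same definition of parabolicity as \cite{CM}.

\begin{definition}[Parabolic spaces]
We call $\X$ \emph{parabolic} if $\int_1^{+\infty}p_t(x,y)\,dt=+\infty$ for all $x,y\in\X$.
\end{definition}

It enters only through the next lemma, which is standard for Dirichlet forms (compare \cite[Theorem 1.6.3]{FOT}).

\begin{lemma}[Cut-off functions]\label{Lcut}
Let $\X$ be parabolic and let $B\subset\X$ be a ball. There are functions $\eta\in\Lip_c(\X)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B$ for which $\int|\nabla\eta|^2\,d\m$ is arbitrarily small.
\end{lemma}
\begin{proof}
For $\lambda>0$, the resolvent $g_\lambda(x):=\int_0^{+\infty}\int_Be^{-\lambda t}p_t(x,y)\,d\m(y)\,dt$ belongs to $\W^{1,2}(\X)$ and satisfies
\[
\lambda\int g_\lambda h\,d\m+\int\nabla g_\lambda\cdot\nabla h\,d\m=\int_Bh\,d\m\qquad\text{for all }h\in\W^{1,2}(\X).
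\]
Taking $h=\min\{g_\lambda/j,1\}$ gives $\int|\nabla h|^2\,d\m\leq\m(B)/j$. By parabolicity $g_\lambda\uparrow+\infty$ pointwise as $\lambda\downarrow0$. Choosing $\lambda=\lambda_j$ small, we obtain functions $0\leq h_j\leq1$ with $h_j\to1$ in $\sL^2_{loc}$ and $\int|\nabla h_j|^2\,d\m\to0$. By density and truncation we may assume $h_j\in\Lip_c(\X)$. Fix $\chi\in\Lip_c(\X)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B$. Then $\eta_j:=h_j+\chi(1-h_j)$ is admissible, and $|\nabla\eta_j|\leq|\nabla h_j|+(1-h_j)|\nabla\chi|\to0$ in $\sL^2(\X)$.
\end{proof}

\begin{definition}[Supersolutions]\label{Dsup}
A Borel function $u:\X\to[0,1]$ is a \emph{supersolution} if $U(x,t):=u(x)-t$ belongs to $\BV_{loc}(\Y)$ and, for every $x\in\X$, there is a box $V=B_r(x)\times(-r,r)$ such that
\begin{equation}\label{Esup}
|DU|(V)\leq|D(U+\zeta)|(V)\qquad\text{for all bounded Borel $\zeta\geq0$ with compact support in $V$.}
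\end{equation}
\end{definition}

For a smooth function on a manifold, this means $\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)\leq0$.

\begin{thm}[Liouville theorem]\label{TL}
On a parabolic space, every supersolution is a.e.\ constant.
\end{thm}
\begin{proof}
Fix a ball $B$, a function $\eta$ as in Lemma \ref{Lcut}, and a ball $\Omega\supset\supp\,\eta$. Cover $\supp\,\eta$ by finitely many balls $B_i=B_{r_i}(x_i)$ given by Definition \ref{Dsup}, and choose non-negative $\chi_i\in\Lip_c(B_i)$ with $\sum_i\chi_i=1$ on $\supp\,\eta$. Put $I:=\bigcap_i(-r_i,r_i)$ and $Q:=\Omega\times I$. The measures $|DU|$ and $|D(U+\zeta)|$ agree off the support of $\zeta$. Hence \eqref{Esup} holds with $Q$ in place of $V$, provided $\zeta$ has compact support in one of the sets $(B_i\cap\Omega)\times I$.

\medskip
\textbf{Step 1}: \emph{There are locally Lipschitz functions $u_n:\Omega\to[0,1]$ converging to $u$ in $\sL^1(\Omega)$ such that}
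\begin{equation}\label{Erec}
\limsup_{n\to\infty}\,|I|\int_\Omega W_n\,d\m\leq|DU|(Q),\qquad\text{where }W_n:=\sqrt{1+|\nabla u_n|^2}.
\end{equation}
This is one half of the area formula (compare \cite{APS}), and it follows by averaging in $t$. Take $g_n\in\Lip_{loc}(Q)$ with $g_n\to U$ in $\sL^1(Q)$ and $\int_Q|\nabla g_n|\,d\m_\times\to|DU|(Q)$. For a probability density $\rho\in C^1_c(I)$, set
\[
w_n(x):=\int_I(g_n(x,t)+t)\rho(t)\,dt,\qquad c_n(x):=-\int_I\partial_tg_n(x,t)\rho(t)\,dt=\int_Ig_n(x,t)\rho'(t)\,dt.
\]
Then $w_n$ is locally Lipschitz, and $w_n\to u$ and $c_n\to1$ in $\sL^1(\Omega)$. Fatou's lemma gives $|\nabla w_n|\leq\int_I|\nabla g_n(\cdot,t)|\rho\,dt$. So, by Minkowski's inequality and \eqref{Etens},
\[
\sqrt{1+|\nabla w_n|^2}\leq|c_n-1|+\sqrt{c_n^2+|\nabla w_n|^2}\leq|c_n-1|+\max\rho\int_I|\nabla g_n|\,dt\qquad\m\text{-a.e.}
\]
Integrate over $\Omega$. Since $\max\rho$ can be taken arbitrarily close to $1/|I|$, a diagonal sequence, truncated to $[0,1]$, satisfies \eqref{Erec}.

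\medskip
\textbf{Step 2}: \emph{The functions $\phi_n:=(\eta-u_n)^+$ satisfy}
\begin{equation}\label{Evar}
\liminf_{n\to\infty}\int_\Omega\frac{\nabla u_n\cdot\nabla\phi_n}{W_n}\,d\m\geq0.
\end{equation}
Since $u_n\geq0$, each $\phi_n$ vanishes off $\supp\,\eta$, so $\phi_n=\sum_i\chi_i\phi_n$. By linearity, it suffices to prove \eqref{Evar} with $\xi_n:=\chi_i\phi_n$ in place of $\phi_n$, for a fixed $i$. Let $\psi\in C^1_c(I)$ be a probability density, let $s>0$, and put
\[
f_n(x,t):=u_n(x)-t+s\psi(t)\xi_n(x).
\]
In $\sL^1(Q)$ these functions converge to $U+\zeta$, where $\zeta:=s\psi\chi_i(\eta-u)^+$ is non-negative and has compact support in $(B_i\cap\Omega)\times I$. We have $0\leq\xi_n\leq1$ and $|\nabla\xi_n|\leq|\nabla\chi_i|+|\nabla\eta|+|\nabla u_n|$. Thus \eqref{Etens} gives, with a constant $L$ independent of $n$ and $s$,
\[
|\nabla f_n|^2\leq W_n^2+2s\,(\psi\,\nabla u_n\cdot\nabla\xi_n-\psi'\xi_n)+2Ls^2W_n^2.
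\]
Using $|\nabla f_n|\leq(|\nabla f_n|^2+W_n^2)/(2W_n)$, we deduce
\[
|\nabla f_n|\leq(1+Ls^2)W_n+s\,\frac{\psi\,\nabla u_n\cdot\nabla\xi_n-\psi'\xi_n}{W_n}.
\]
Integrate over $Q$. The term with $\psi'$ drops out, because $\xi_n/W_n$ does not depend on $t$. By \eqref{Esup}, the definition of total variation and \eqref{Erec},
\[
|DU|(Q)\leq|D(U+\zeta)|(Q)\leq(1+Ls^2)\,|DU|(Q)+s\liminf_{n\to\infty}\int_\Omega\frac{\nabla u_n\cdot\nabla\xi_n}{W_n}\,d\m.
\]
Subtract $|DU|(Q)<+\infty$, divide by $s$ and let $s\downarrow0$.

\medskip
\textbf{Step 3}: \emph{Conclusion.} On $B$ we have $\eta=1$, and $|\nabla u_n|=0$ a.e.\ on $\{u_n=1\}$. Therefore, a.e.\ in $\Omega$,
\[
2\,\frac{\nabla u_n\cdot\nabla\phi_n}{W_n}\leq1_{\{u_n<\eta\}}\frac{|\nabla\eta|^2-|\nabla u_n|^2}{W_n}\leq|\nabla\eta|^2-1_B\frac{|\nabla u_n|^2}{W_n},
\]
and \eqref{Evar} gives $\limsup_n\int_B|\nabla u_n|^2/W_n\,d\m\leq\int|\nabla\eta|^2\,d\m$. Let $\epsilon>0$. Where $|\nabla u_n|>\epsilon$ we have $W_n\leq(1+1/\epsilon)|\nabla u_n|$, so $|\nabla u_n|\leq\epsilon+(1+1/\epsilon)|\nabla u_n|^2/W_n$ everywhere. It follows that
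\[
|Du|(B)\leq\epsilon\,\m(B)+(1+1/\epsilon)\int|\nabla\eta|^2\,d\m.
\]
Taking the infimum over $\eta$ and then over $\epsilon$, we find $|Du|(B)=0$. Since $B$ is arbitrary and $\X$ is connected, $u$ is a.e.\ constant.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{SP}

In this section $\X$ is parabolic. We begin by showing that one minimizing boundary can be subtracted from another that contains it.

\begin{lemma}[Cancellation]\label{Lcanc}
Let $E_1,E_2$ be locally minimizing in an open set $V\subset\Y$, with $\partial E_2\cap V\subset\partial E_1$. Then $G:=E_1\sym E_2$ is locally minimizing in $V$, and
\begin{equation}\label{Ecanc}
P(E_1,\cdot)=P(E_2,\cdot)+P(G,\cdot)\qquad\text{as measures on }V.
\end{equation}
\end{lemma}
\begin{proof}
Let $S:=\partial E_2\cap V$. By Propositions \ref{Pdens} and \ref{Pfed}, at $\mathcal H$-a.e.\ point of $S$ both $E_1$ and $E_2$ have density $1/2$, while $E_1\cap E_2$ has density $0$ or $1/2$. At such a point $G$ has density $1$ or $0$. Hence $P(G,S)=0$, again by Proposition \ref{Pfed}.

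Each of $E_1,E_2$ is the symmetric difference of the other with $G$, so \eqref{Esym} shows that $P(E_1,\cdot)=P(E_2,\cdot)$ on $S$. On the open set $V\setminus S$ the function $1_{E_2}$ is locally a.e.\ constant, so there $P(E_2,\cdot)=0$ and $P(G,\cdot)=P(E_1,\cdot)$. This proves \eqref{Ecanc}.

Now let $E_1$ be minimizing in $V'\Subset V$ and let $F\sym G\Subset V'$. Then $F\sym E_2$ is a competitor for $E_1$, and
\[
P(E_2,V')+P(G,V')=P(E_1,V')\leq P(F\sym E_2,V')\leq P(F,V')+P(E_2,V').
\]
So $G$ is minimizing in $V'$.
\end{proof}

\begin{proposition}[$C$ bounds a single set]\label{Pglue}
If $C$ satisfies condition 1 of Theorem \ref{T1}, then $C=\partial E$ for a locally minimizing set $E\subset H_{t_0}$.
\end{proposition}
\begin{proof}
Let $(V_1,E_1)$ and $(V_2,E_2)$ be two pairs as in Definition \ref{Dmin}. On $V_1\cap V_2$, the identity \eqref{Ecanc} holds with $E_1$ and $E_2$ in either order, so $P(E_1\sym E_2,\cdot)=0$. Thus, near each point of $V_1\cap V_2$, the set $E_1$ agrees a.e.\ with $E_2$ or with its complement.

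In other words, the germs, modulo null sets, of minimizers with boundary $C$ form a two-sheeted covering of $\Y$. The two sheets over $V_1$ are given by $E_1$ and its complement. Over $\X\times\{t_0-1\}$ this covering has a section, the germ of the empty set. By homotopy lifting along the vertical lines, the section extends to all of $\X\times\R$. Patching countably many representatives, we get a locally minimizing set $E$ with $\partial E=C$. Its indicator function is a.e.\ constant on the connected set $\X\times(-\infty,t_0)$, which misses $C$, and it vanishes near $\X\times\{t_0-1\}$. So $E\subset H_{t_0}$ after removing a null set.
\end{proof}

To study the lower envelope we need a one-sided form of minimality.

\begin{definition}[Outward minimizing sets]
A set $A$ is \emph{outward minimizing} in a bounded open set $V\subset\Y$ if $P(F\cap A,V)\leq P(F,V)$ whenever $F\setminus A\Subset V$.
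\end{definition}

\begin{lemma}\label{Lout}
A set that is minimizing in $V$ is outward minimizing in $V$. A countable intersection of sets that are outward minimizing in $V$ is outward minimizing in $V$.
\end{lemma}
\begin{proof}
If $A$ is minimizing and $F\setminus A\Subset V$, then $P(A,V)\leq P(F\cup A,V)$, and the first claim follows from \eqref{Esub}. For the second, let $A=\bigcap_kA_k$ and $F\setminus A\Subset V$. Put $F_0:=F$ and $F_k:=F_{k-1}\cap A_k$. Since $F_{k-1}\setminus A_k\subset F\setminus A$, the sequence $P(F_k,V)$ is non-increasing. As $1_{F_k}\to1_{F\cap A}$ in $\sL^1(V)$, lower semicontinuity concludes the proof.
\end{proof}

\begin{proposition}[Key step: the lower envelope is a supersolution]\label{Penv}
Let $E\subset H_0$ be open and locally minimizing. Then $u(x):=\min\big\{1,\inf\{t:(x,t)\in E\}\big\}$ is a supersolution.
\end{proposition}
\begin{proof}
Consider the closed set $M:=\Y\setminus(E\cup H_1)$ and its vertical translates $M_q:=\{(x,t):(x,t+q)\in M\}$. The inequality $u(x)\geq t+\tau$ holds exactly when $(x,s)\in M$ for all $s<t+\tau$. Since $M$ is closed, the function $U(x,t):=u(x)-t$ therefore satisfies
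\begin{equation}\label{Elev}
\{U\geq\tau\}=\bigcap_{q\in\mathbb Q,\ q<\tau}M_q\qquad\text{for every }\tau\in\R.
\end{equation}
Fix $x\in\X$. By compactness of $\{x\}\times[-1,2]$, there is $r\in(0,1)$ such that $E$ is minimizing in the box $B_r(x)\times(q-r,q+r)$ for every $q\in[-1,2]$. By Lemmas \ref{Lhalf} and \ref{Lout}, $M$ is outward minimizing in these boxes. The same is true for $q<-1$ and $q>2$, when the box is contained in $M$ or disjoint from it. So every $M_q$ is outward minimizing in $V:=B_r(x)\times(-r,r)$, and by \eqref{Elev} so is every set $\{U\geq\tau\}$.

Let $g$ be a bounded Borel function on $V$ with $\{g>U\}\Subset V$. Then $\{g\geq\tau\}\setminus\{U\geq\tau\}\Subset V$ for all $\tau$, and the coarea formula \eqref{Eco} gives
\[
|D\min\{g,U\}|(V)=\int_\R P(\{g\geq\tau\}\cap\{U\geq\tau\},V)\,d\tau\leq\int_\R P(\{g\geq\tau\},V)\,d\tau=|Dg|(V).
\]
The choice $g=U+\zeta$ yields \eqref{Esup}. Next, since $|U|<2$ on $V$, we may choose $g$ Lipschitz, equal to $2$ near $(x,0)$ and to $-2$ off a compact subset of $V$. This shows that $|DU|$ is finite near $(x,0)$. Vertical translations change $U$ only by a constant, so $U\in\BV_{loc}(\Y)$.
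\end{proof}

\begin{corollary}[The lowest slice]\label{Clow}
Let $E\subset H_{t_0}$ be locally minimizing and not null. There is $a\geq t_0$ such that $\X\times\{a\}\subset\partial E$ and $E\subset H_a$ up to a null set.
\end{corollary}
\begin{proof}
Take the open representative of $E$, and let $a$ be the infimum of the heights of its points. After a translation, $a=0$ and $E\subset H_0$. By Proposition \ref{Penv} and Theorem \ref{TL}, the function $u$ is a.e.\ constant. For every $\epsilon\in(0,1)$ the set $\{u<\epsilon\}$ is open and non-empty, being the projection of $E\cap\{t<\epsilon\}$. So the constant is $0$. Hence $(x,0)\in\overline E$ for a.e.\ $x$, and then for every $x$. As $E$ is open and contained in $H_0$, it follows that $\X\times\{0\}\subset\partial E$.
\end{proof}

\begin{thm}[$E$ is made of horizontal layers]\label{Tlay}
Let $E\subset H_{t_0}$ be locally minimizing. Up to a null set $E=\X\times J$, where $J\subset[t_0,+\infty)$ is a locally finite union of intervals.
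\end{thm}
\begin{proof}
Put $E_0:=E$. Suppose that $E_{j-1}\subset H_{t_0}$ is locally minimizing, and stop if it is null. Otherwise let $a_j\geq t_0$ be given by Corollary \ref{Clow}, and set $E_j:=H_{a_j}\setminus E_{j-1}$, which agrees a.e.\ with $E_{j-1}\sym H_{a_j}$. Since $\partial H_{a_j}\subset\partial E_{j-1}$, Lemma \ref{Lcanc} shows that $E_j$ is locally minimizing and that $P(E_{j-1},\cdot)=P(H_{a_j},\cdot)+P(E_j,\cdot)$. Summing these identities and using Lemma \ref{Lhalf}, we get for any ball $B\subset\X$ and any $T>t_0$
\[
\m(B)\cdot\#\{j:a_j<T\}\leq P\big(E,B\times(t_0-1,T)\big)<+\infty.
\]
So either the construction stops or $a_j\to+\infty$. At each stage $E=H_{a_1}\sym\cdots\sym H_{a_j}\sym E_j$ up to a null set, and $E_j\subset H_{a_j}$. In both cases the statement follows with $J:=\{t:\#\{j:a_j<t\}\text{ is odd}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
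Assume condition 1. By Proposition \ref{Pglue} and Theorem \ref{Tlay}, $C=\partial(\X\times J)=\X\times D$, where $D\subset[t_0,+\infty)$ is the locally finite set of jumps of $1_J$. Conversely, assume condition 2. Near any point of $\Y$, the set $C$ is either empty or equal to a single slice $\partial H_a$. The empty set is minimizing, and so is $H_a$ by Lemma \ref{Lhalf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $E$ is locally minimizing, then $E=\X\times J$ as in Theorem \ref{Tlay}. When $\partial E$ is non-empty and connected, $1_J$ has exactly one jump $a$, so $E=H_a$ up to a null set. The converse follows from Lemma \ref{Lhalf}.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Amb} L.~Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

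\bibitem{APS} L.~Ambrosio, A.~Pinamonti, G.~Speight, \emph{Tensorization of Cheeger energies, the space $H^{1,1}$ and the area formula for graphs}, Adv. Math. 281 (2015), 1145--1177.

\bibitem{BT} R.~C.~Bassanezi, I.~Tamanini, \emph{Subsolutions to the least area problem and the ``minimal hull'' of a bounded set in $\R^n$}, Ann. Univ. Ferrara 30 (1984), 27--40.

\bibitem{BPS} E.~Bru\`e, E.~Pasqualetto, D.~Semola, \emph{Constancy of the dimension in codimension one and locality of the unit normal on $\RCD(K,N)$ spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023); arXiv:2109.12585.

\bibitem{Che} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CoMi} T.~H.~Colding, W.~P.~Minicozzi II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

\bibitem{CMMR} G.~Colombo, M.~Magliaro, L.~Mari, M.~Rigoli, \emph{Bernstein and half-space properties for minimal graphs under Ricci lower bounds}, Int. Math. Res. Not. IMRN (2022), no.~23, 18256--18290.

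\bibitem{CM} A.~Cucinotta, A.~Mondino, \emph{Half Space Property in $\RCD(K,N)$ spaces}, arXiv:2402.12230.

\bibitem{Ding} Q.~Ding, \emph{Capacity for minimal graphs over manifolds and the half-space property}, arXiv:2306.15137.

\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gig} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no.~1113.

\bibitem{HM} D.~Hoffman, W.~H.~Meeks III, \emph{The strong halfspace theorem for minimal surfaces}, Invent. Math. 101 (1990), 373--377.

\bibitem{KKLS} J.~Kinnunen, R.~Korte, A.~Lorent, N.~Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013), 1607--1640; arXiv:1105.3058.

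\bibitem{Mir} M.~Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003), 975--1004.

\bibitem{MS} A.~Mondino, D.~Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, Mem. Amer. Math. Soc.; arXiv:2107.12344.

\bibitem{Raj} T.~Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

\bibitem{RS} M.~Rigoli, A.~G.~Setti, \emph{Liouville type theorems for $\varphi$-subharmonic functions}, Rev. Mat. Iberoam. 17 (2001), 471--520.

\bibitem{RSS} H.~Rosenberg, F.~Schulze, J.~Spruck, \emph{The half-space property and entire positive minimal graphs in $M\times\R$}, J. Differential Geom. 95 (2013), 321--336.

\bibitem{Stu} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

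\end{thebibliography}

\end{document}
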